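\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\newenvironment{varthm}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape\ignorespaces}{\par\medskip}

\newcommand{\Nguyen}{Nguy$\tilde{\hat{\text{e}}}$n}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Higgs fields and the Coble duality on a curve of genus two}
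\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A complex curve $C$ of genus two determines two hypersurfaces in dual projective spaces of
  dimension eight: the Coble cubic, which is singular along the Jacobian, and the Coble sextic,
  over which the moduli space $\SU_C(3)$ of rank-3 bundles is branched.  We give a short proof of
  the theorem of Ortega and \Nguyen{} that they are projectively dual.  We show that one
  coefficient of the determinant of a Higgs field is the equation of the cubic multiplied by a
  square root of the equation of the sextic.  The duality follows by comparing orders of vanishing
  along the ramification divisor.
\end{abstract}

\maketitle

\section*{Introduction}

Vector bundles on a curve can be studied through their theta divisors, which map the moduli space
to a projective space, or through their Higgs fields, which form its cotangent bundle.  For bundles
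of rank three on a curve of genus two, comparing the two descriptions explains a well-known
projective duality.

Fix a smooth projective curve $C$ of genus~2 over $\CC$, and let $\Theta$ be the canonical theta
divisor of $J^1=\Pic^1(C)$.  The surface $J^1\subset|3\Theta|^*=\check{\PP}^8$ is the singular
locus of the \emph{Coble cubic} $\calC_3=\{G=0\}$.  The moduli space $\SU_C(3)$ of semi-stable
bundles of rank~3 with trivial determinant is a double cover $\Phi:\SU_C(3)\to|3\Theta|=\PP^8$.  It
has an equation $w^2=F$, and $\calC_6=\{F=0\}$ is the \emph{Coble sextic}.  We prove the following
for every such curve.

\begin{varthm}{Theorem \ref{thm:duality}}
  Each of the hypersurfaces $\calC_3$ and $\calC_6$ is the dual variety of the other.
\end{varthm}

The statement is a conjecture of Dolgachev, recorded in \cite{Las96}.  Ortega \cite{Ort05} proved
it by comparing $\calC_6$ with the dual of $\calC_3$ on special planes, using Prym varieties and a
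computer calculation.  \Nguyen{} \cite{Ngu07} avoided the computer: he showed that both
hypersurfaces are sextics singular along one fivefold of degree~45, and then excluded every
possibility for a proper intersection.  Rains and Sam \cite{RS19} gave a third proof, valid in any
characteristic other than~2.  They attach to $C$ a trivector in nine variables, prove that it is
stable, and recognize both hypersurfaces as its degeneracy loci by means of invariant theory.

The proof below rests on a single identity.  A cotangent vector to $\SU_C(3)$ is represented by a
Higgs field $\phi:E\to E\otimes K$, where $K$ is the canonical bundle.  Let $h(\phi)$ be the class
of $\det\phi$ in the one-dimensional space $H^0(K^3)/\Sym^3H^0(K)$.  We show that
\begin{equation*}
  h(\Phi^*x)=w\,G(x)
\end{equation*}
for cotangent vectors $x$ to $\PP^8$.  Now take $x=dF$.  Since $\Phi^*dF=2w\,dw$, the left side is
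divisible by $w^3$, so $G(dF)$ vanishes where $w$ does.  In other words, the tangent hyperplanes of
the sextic are points of the cubic.  The polarized identity shows in the same way that the two
Gauss maps are inverse to each other, once we know that they can be composed.  We need no equations
for the hypersurfaces, no intersection numbers, no invariant theory, and no advance knowledge of
the degree of a dual variety.  Apart from generalities on vector bundles, we quote only the two
results which define $\calC_6$ and $\calC_3$, Theorems \ref{thm:sextic} and \ref{thm:cubic}.

Several ingredients are borrowed.  The function $h$ is one of Hitchin's Hamiltonians \cite{Hit87}.
The closest earlier argument is that of Rains and Sam \cite[\S4]{RS19}, who descend an
anti-invariant \emph{alternating} trilinear form on Higgs fields to $\PP^8$.  Section
\ref{sec:descent} applies their method to a \emph{symmetric} form.  The description of conormal
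vectors to theta divisors by Higgs fields of rank one, used in Section \ref{sec:rankone}, is the
tool with which van Geemen and Previato \cite[\S\S2--3]{vGP96} studied the Hitchin map in rank two.
The fixed planes of Section \ref{sec:fixed} are the planes used by Ortega.  To our knowledge, the
identity above and its application to the duality are new.


\section{Preliminaries: The Two Hypersurfaces}

\subsection{The moduli space and its cotangent spaces}

We write $J=\Pic^0(C)$ and $M=\SU_C(3)$, and recall some standard facts.  The variety $M$ is
irreducible, normal and projective, of dimension~8.  Each of its points is represented by a unique
direct sum of stable bundles of degree~0.  The open set $M^s$ of stable bundles is smooth and
carries a universal family locally in the \'etale topology.  Its complement consists of the bundles
$E'\oplus(\det E')^{-1}$, with $E'$ semi-stable of rank~2 and degree~0, and has dimension~5.

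At a stable bundle $E$, the tangent space is $H^1(\End_0E)$, where $\End_0$ denotes the sheaf of
traceless endomorphisms.  By Serre duality, the pairing $\tr(\phi\,\xi)\in H^1(K)=\CC$ between a
\emph{Higgs field} $\phi:E\to E\otimes K$ and a tangent vector $\xi$ gives
\begin{equation} \label{eq:cotangent}
  T^*_EM=\Hom(E,E\otimes K)\,/\,H^0(K)\cdot\id_E .
\end{equation}

\subsection{The sextic and the cubic} \label{sec:hypersurfaces}

Put $V=H^0(J^1,\OO(3\Theta))$, a vector space of dimension~9.  Then $\PP^8$ is the space of lines
in $V$, and $\check{\PP}^8$ is the space of lines in $V^*$.  The embedding
$J^1\subset\check{\PP}^8$ sends $L$ to $[x_L]$, where $x_L\in V^*$ is evaluation at $L$.

\begin{thm}[{\cite[Section V]{Las96}; see also \cite{Ort05}}] \label{thm:sextic}
  There is a finite morphism $\Phi:M\to\PP^8$ of degree~$2$ which sends $E$ to a divisor with
  support
  \begin{equation*}
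    \{L\in J^1 : h^0(E\otimes L)>0\}.
  \end{equation*}
  Its branch divisor $\calC_6$ has degree~$6$.
\end{thm}

\begin{thm}[\cite{Cob17,Bar95,Bea03}] \label{thm:cubic}
  Up to a scalar, there is exactly one nonzero cubic form on $V^*$ whose partial derivatives
  vanish on $J^1$.  The singular locus of the hypersurface $\calC_3$ that it defines is equal
  to~$J^1$.
\end{thm}

Since $M$ is normal, it is given in the total space of $\OO_{\PP^8}(3)$ by an equation $w^2=F$,
where $F$ is a reduced equation of $\calC_6$.  Thus
\begin{equation} \label{eq:splitting}
  \Phi_*\OO_M=\OO_{\PP^8}\oplus w\cdot\OO_{\PP^8}(-3).
\end{equation}
Let $U=\PP^8\setminus\Phi(M\setminus M^s)$, an open set whose complement has dimension~5.  The
cover $w^2=F$ is smooth over $U$, so $\calC_6\cap U$ is smooth.  A reducible hypersurface in
$\PP^8$ has a singular locus of dimension at least~6.  Hence both $\calC_6$ and $\calC_3$ are
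irreducible.

\begin{notation}
  A \emph{chart} of $\PP^8$ is an affine space $A=\{t\in V:\ell(t)=1\}$, where $0\ne\ell\in V^*$.
  On $A$ we trivialize $\OO(1)$ by $\ell$, so that $w$ becomes a function on $\Phi^{-1}(A)$.  For
  $t\in A$, restriction of linear forms to $\ker\ell=T_tA$ identifies
  \begin{equation*}
    t^\perp=\{x\in V^*: x(t)=0\}
  \end{equation*}
  with $T^*_tA$.  If $E$ is stable and $\Phi(E)=t$, we write $\Phi_E^*:t^\perp\to T^*_EM$ for the
  codifferential of $\Phi$.  It is an isomorphism when $w(E)\neq0$.  Finally, a cubic form and its
  symmetric trilinear form share one letter, as in $G(x)=G(x,x,x)$.
\end{notation}

\subsection{Symmetries of the double cover}

Let $\iota$ be the hyperelliptic involution of $C$, and let $\sigma$ be the involution
$E\mapsto\iota^*E^*$ of $M$.  If $\eta\in J$ has order~3, pulling back by the translation
$L\mapsto L\otimes\eta$ preserves $|3\Theta|$, by the theorem of the square.  This defines a
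projective transformation $\tau_\eta$ of $\PP^8$ with $\tau_\eta^3=\id$.  The following lemma is
well known.

\begin{lem} \label{lem:symmetries}
  For all $E\in M$, we have $\Phi(\sigma E)=\Phi(E)$ and $\Phi(E\otimes\eta)=\tau_\eta\Phi(E)$.
\end{lem}

\begin{proof}
  We may take $E$ general.  Then all four divisors are reduced, so it suffices to compare their
  supports.  The second equality is now clear.  For the first, let $L\in J^1$.  We have
  $\iota^*L\cong K\otimes L^{-1}$ and $\chi(E\otimes L)=0$, whence
  \begin{equation*}
    h^0(\iota^*E^*\otimes L)=h^0(E^*\otimes K\otimes L^{-1})=h^1(E\otimes L)=h^0(E\otimes L).
    \qedhere
  \end{equation*}
\end{proof}


\section{A Higgs Field Interpretation of the Coble Cubic}

\subsection{A cubic form on the cotangent bundle}

Write $C$ as $v^2=p(u)$ with $\deg p=6$, and put $\omega=du/v$.  Then
\begin{gather*}
  H^0(K)=\langle1,u\rangle\,\omega,\qquad H^0(K^2)=\langle1,u,u^2\rangle\,\omega^2,\\
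  H^0(K^3)=\langle1,u,u^2,u^3\rangle\,\omega^3\oplus\CC\beta,\qquad\text{where }\beta=v\,\omega^3 .
\end{gather*}
The section $\beta$ is $\iota$-invariant, and its divisor is the sum of the six Weierstrass points.
Let $\lambda:H^0(K^3)\to\CC$ be the coefficient of $\beta$.  This linear form satisfies
$\lambda\circ\iota^*=\lambda$ and vanishes on $H^0(K)\cdot H^0(K^2)$.

\begin{dfn}
  For a Higgs field $\phi$ on $E\in M^s$, we set $h_E(\phi)=\lambda(\det\phi)$.
\end{dfn}

If $\alpha\in H^0(K)$, then $\det(\phi+\alpha\cdot\id_E)-\det\phi$ lies in $\alpha\cdot H^0(K^2)$.
So $h_E$ is a cubic form on the quotient \eqref{eq:cotangent}.  Working with local universal
families, we see that these forms make up a regular function $h$ on $T^*M^s$.

The next lemma is a special case of the dominance of the Hitchin map \cite{Hit87,BNR89}.  We include
the usual argument with a spectral curve.

\begin{lem} \label{lem:nonzero}
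  The function $h$ is not identically zero.
\end{lem}

\begin{proof}
  Let $\pi:X\to C$ be the triple cover $z^3=\beta$ in the total space of $K$.  It is smooth and
  totally ramified at six points, hence connected of genus~10.  For $N\in\Pic^6(X)$, the bundle
  $E=\pi_*N$ has rank~3 and degree~0, and multiplication by $z$ is a Higgs field on $E$ with
  determinant~$\beta$.

  If $E$ is not stable, there is a nonzero map $P\to E$ or $E\to P$ for some $P\in J$.  By
  adjunction and Serre duality, one of the line bundles
  \begin{equation*}
    N\otimes\pi^*P^{-1},\qquad K_X\otimes N^{-1}\otimes\pi^*(P\otimes K^{-1})
  \end{equation*}
  is then effective.  Both have degree~6, so such $N$ form a set of dimension at most $6+2<10$.
  Therefore $E$ is stable for general $N$.  Twisting by a cube root of $(\det E)^{-1}$ gives a point
  of $T^*M^s$ at which $h=\lambda(\beta)=1$.
\end{proof}

\begin{lem} \label{lem:odd}
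  The action of $\sigma$ on $T^*M^s$ changes $h$ into $-h$.  Moreover, $\sigma$ is the covering
  involution $w\mapsto-w$ of $\Phi$.
\end{lem}

\begin{proof}
  If a first-order deformation of $E$ is given by a cocycle $1+\varepsilon\xi$, its dual is given
  by $1-\varepsilon\xi^{\mathsf T}$.  So $\sigma$ acts on tangent vectors by
  $\xi\mapsto-\iota^*\xi^{\mathsf T}$.  As $\iota$ acts trivially on $H^1(K)$, the action on
  cotangent vectors is $\phi\mapsto-\iota^*\phi^{\mathsf T}$.  The rank being~3, we get
  \begin{equation*}
    h_{\sigma E}(-\iota^*\phi^{\mathsf T})=-\lambda(\iota^*\det\phi)=-h_E(\phi).
  \end{equation*}
  By Lemma \ref{lem:nonzero}, it follows that $\sigma\ne\id$.  Since $\Phi\circ\sigma=\Phi$, it is
  the covering involution.
\end{proof}

\subsection{Descent to $\PP^8$} \label{sec:descent}

We now show that all the forms $h_E$ come from one cubic form in nine variables.

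\begin{prop} \label{prop:descent}
  There is a nonzero cubic form $G$ on $V^*$ with the following property.  For every chart $A$ and
  every $E$ lying over a point $t\in A\cap U$,
  \begin{equation} \label{eq:identity}
    h_E(\Phi_E^*x)=w(E)\,G(x)\qquad\text{for all }x\in t^\perp .
  \end{equation}
\end{prop}

\begin{proof}
  The cubic forms $h_E\circ\Phi_E^*$ define a section of $\Phi^*\Sym^3T_{\PP^8}$ over
  $\Phi^{-1}(U)$.  It is nonzero by Lemma \ref{lem:nonzero}, because $\Phi_E^*$ is an isomorphism
  for general $E$.  It is anti-invariant under the covering involution by Lemma \ref{lem:odd}.  By
  \eqref{eq:splitting}, it is therefore equal to $w\cdot\Phi^*g$, where $g$ is a nonzero section
  over $U$ of
  \begin{equation*}
    (\Sym^3T_{\PP^8})(-3)=\Sym^3Q,\qquad Q=T_{\PP^8}(-1).
  \end{equation*}
  The complement of $U$ has codimension~3, so $g$ extends to $\PP^8$.

  The Euler sequence $0\to\OO(-1)\to V\otimes\OO\to Q\to0$ yields an exact sequence
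  \begin{equation*}
    0\to\Sym^2V\otimes\OO(-1)\to\Sym^3V\otimes\OO\to\Sym^3Q\to0 .
  \end{equation*}
  Since $H^1(\PP^8,\OO(-1))=0$, the section $g$ lifts to an element $G\in\Sym^3V$, that is, to a
  cubic form on $V^*$.  The fiber of $Q$ at $t$ is $V/\CC t=(t^\perp)^*$, and the value of $g$
  there is the restriction of $G$ to $t^\perp$.  This is \eqref{eq:identity}.
\end{proof}

For $x\in V^*$, let $\calD(x)=G(x,x,\cdot)\in V$ be one third of the gradient of $G$ at $x$.
Polarizing \eqref{eq:identity}, we obtain
\begin{equation} \label{eq:polar}
  h_E(\Phi_E^*x,\Phi_E^*x,\Phi_E^*y)=w(E)\cdot y\bigl(\calD(x)\bigr)
  \qquad\text{for all }x,y\in t^\perp .
\end{equation}
We will use this formula twice: away from the branch divisor to identify $G$, and along the branch
divisor to prove the duality.

\subsection{Higgs fields of rank one} \label{sec:rankone}

The determinant of $3\times3$ matrices is singular at the matrices of rank one.  This is the reason
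why $G$ is singular along $J^1$.

\begin{prop} \label{prop:coble}
  The form $G$ is an equation of the Coble cubic $\calC_3$.
\end{prop}

\begin{proof}
  By Theorem \ref{thm:cubic}, we have to show that $\calD(x_L)=0$ for every $L\in J^1$.  Let
  $H\subset\PP^8$ be the hyperplane $x_L=0$, which consists of the divisors passing through $L$.
  It is not contained in the irreducible sextic $\calC_6$.  Choose a chart $A$ meeting $H$, and put
  \begin{equation*}
    \Delta=\Phi^{-1}\bigl((H\cap A\cap U)\setminus\calC_6\bigr).
  \end{equation*}
  As $\Phi$ is \'etale along $\Delta$, this is a smooth locally closed hypersurface of $M^s$, and
  its conormal line at $E$ is spanned by $\Phi_E^*x_L$.  For all $E\in\Delta$, we have
  $h^1(E\otimes L)=h^0(E\otimes L)>0$.

  Take $E$ in the dense open subset of $\Delta$ on which $h^0(E\otimes L)$ is locally constant.
  Choose nonzero elements
  \begin{equation*}
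    s\in H^0(E\otimes L),\qquad s'\in\Hom(E\otimes L,K)=H^1(E\otimes L)^*,
  \end{equation*}
  and let $\phi$ be the composition
  \begin{equation*}
    E\xrightarrow{\ s'\ }L^{-1}\otimes K\xrightarrow{\ s\ }E\otimes K .
  \end{equation*}
  This Higgs field has generic rank one.  In particular it is not scalar, so its class in $T_E^*M$
  is nonzero.  By Grauert's theorem, $s$ extends to the first-order deformation given by any
  $\xi\in T_E\Delta$, which means that $\xi\cdot s=0$ in $H^1(E\otimes L)$.  Hence
  $\tr(\phi\,\xi)=s'(\xi\cdot s)=0$.  So $\phi$ also spans the conormal line of $\Delta$, and after
  rescaling it represents $\Phi_E^*x_L$.

  All the $2\times2$ minors of $\phi$ vanish.  Thus $\det(\phi+\varepsilon\psi)$ is divisible by
  $\varepsilon^2$ for every Higgs field $\psi$, and so $h_E(\phi,\phi,\psi)=0$.  Put $t=\Phi(E)$.
  Since $w(E)\neq0$, formula \eqref{eq:polar} shows that every $y\in t^\perp$ vanishes on
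  $\calD(x_L)$, that is, $\calD(x_L)\in\CC t$.  But $\calD(x_L)$ does not depend on $E$, whereas
  $t$ runs through a dense subset of $H$.  Therefore $\calD(x_L)=0$.
\end{proof}


\section{The Duality of the Cubic and the Sextic}

By Proposition \ref{prop:coble}, the Gauss map of $\calC_3$ is $[x]\mapsto[\calD(x)]$.  The Gauss
map of $\calC_6$ is $[t]\mapsto[dF_t]$, where $dF_t\in V^*$ is the differential of $F$ at $t\in V$.
In this section we compose them.

\subsection{The identity along the branch divisor}

\begin{prop} \label{prop:inverse}
  If $[t]\in\calC_6\cap U$, then $\calD(dF_t)\in\CC t$ and $G(dF_t)=0$.
\end{prop}

\begin{proof}
  We work in a chart $A=\{\ell=1\}$ containing the given point.  Fix $y\in V^*$, and for variable
  $t\in A$ put
  \begin{equation*}
    x_t=dF_t-6F(t)\,\ell,\qquad y_t=y-y(t)\,\ell .
  \end{equation*}
  Both lie in $t^\perp$, the first by Euler's formula $dF_t(t)=6F(t)$.  As covectors on $A$, they
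  are the differentials of the functions $F|_A$ and $y|_A$.  From $F\circ\Phi=w^2$ we get
  $\Phi^*x_t=2w\,dw$, so \eqref{eq:polar} becomes
  \begin{equation*}
    4w^2\,h\bigl(dw,dw,d(y\circ\Phi)\bigr)=w\cdot y_t\bigl(\calD(x_t)\bigr).
  \end{equation*}
  All the factors are regular functions on the smooth irreducible variety $\Phi^{-1}(A\cap U)$.
  Cancelling one $w$, we see that $y_t(\calD(x_t))=0$ whenever $t\in\calC_6\cap A\cap U$.

  At such a point $x_t=dF_t$, and $y_t$ runs through $t^\perp$ as $y$ varies.  Hence
  $\calD(dF_t)=ct$ for some $c\in\CC$, and $G(dF_t)=dF_t(ct)=6cF(t)=0$.
\end{proof}

\subsection{A tangent hyperplane fixed by a translation} \label{sec:fixed}

The Gauss map of $\calC_6$ thus takes values in $\calC_3$.  It remains to check that its image is
not contained in the singular locus.

\begin{lem} \label{lem:fixed}
  There is a point $[t]\in\calC_6\cap U$ such that $[dF_t]\notin J^1$.
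\end{lem}

\begin{proof}
  Let $\eta\in J$ have order~3.  By Lemma \ref{lem:symmetries}, $\tau_\eta$ lifts to an
  automorphism of $M$, so it preserves $\calC_6$.  It also lifts to a linear map of $V$ whose cube
  is the identity.  One of the three eigenspaces has dimension at least~3, so $\tau_\eta$ fixes a
  plane pointwise.  In particular, it fixes infinitely many points of $\calC_6$.

  Only finitely many of these lie outside $U$.  Indeed, above such a point there is a single
  $E\in M$; it is not stable, and $E\otimes\eta\cong E$.  One of the stable summands of $E$ is a
  line bundle $P$.  Then $P\otimes\eta$ and $P\otimes\eta^2$ are summands too, so
  \begin{equation*}
    E=P\oplus(P\otimes\eta)\oplus(P\otimes\eta^2),\qquad P^3\cong\det E\cong\OO_C .
  \end{equation*}
  This leaves finitely many choices for $P$.

  We can therefore choose a fixed point $[t]\in\calC_6\cap U$.  The sextic is smooth there, and its
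  tangent hyperplane $[dF_t]\in\check{\PP}^8$ is fixed by the transpose of $\tau_\eta$.  On $J^1$
  this transpose is the translation by $\eta$, which has no fixed point.
\end{proof}

\subsection{End of the proof and the Torelli corollary}

\begin{thm} \label{thm:duality}
  Each of the hypersurfaces $\calC_3$ and $\calC_6$ is the dual variety of the other.
\end{thm}

\begin{proof}
  The points $[t]\in\calC_6\cap U$ with $[dF_t]\notin J^1$ form an open subset of $\calC_6$.  It is
  nonempty by Lemma \ref{lem:fixed}, hence dense.  For such a point, $\calD(dF_t)\ne0$ by Theorem
  \ref{thm:cubic}.  Proposition \ref{prop:inverse} then says that $[dF_t]$ is a smooth point of
  $\calC_3$, at which the tangent hyperplane is $[t]$.

  So the Gauss map of $\calC_6$ sends a dense open set injectively into $\calC_3$, and the Gauss
  map of $\calC_3$ is a left inverse to it.  Both hypersurfaces are irreducible of dimension~7.
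  Their Gauss maps are therefore mutually inverse birational maps between them.
\end{proof}

We close with the consequence drawn by \Nguyen, by the same deduction as in \cite{Ngu07}.

\begin{cor}
  The variety $\SU_C(3)$ determines the genus-two curve $C$ up to isomorphism.
\end{cor}

\begin{proof}
  The group $\Pic(M)$ is infinite cyclic \cite{DN89}, and $\Phi$ is given by the complete linear
  system of its ample generator \cite{BNR89}.  So $M$ determines $\calC_6$ up to projective
  equivalence.  By Theorem \ref{thm:duality} it determines $\calC_3$, and hence the singular locus
  $J^1$ with its hyperplane class $3\Theta$.  The N\'eron--Severi group of $J^1$ has no torsion, so
  we recover the principal polarization, and the classical Torelli theorem recovers $C$.
\end{proof}


\end{document}
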